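\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lcc}{\textsc{LambdaCC}\xspace}
\newcommand{\sw}{\textsc{SelfWeight}\xspace}
\newcommand{\sq}{\textsc{SquareCC}\xspace}

\title{A Constant-Factor Guarantee for LambdaCC at Every Resolution,\\ up to Squaring the Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \lcc objective for graph clustering charges $1-\lambda$ for each edge between clusters and $\lambda$ for each non-edge inside a cluster. It has constant-factor approximations when the resolution $\lambda$ is large, but the best known ratio grows like $\log(1/\lambda)$. Veldt, Gleich, and Wirth asked whether small $\lambda$ is really harder. We show that a constant factor is attainable for every $\lambda$ if the resolution may be roughly squared: a polynomial-time algorithm finds a clustering whose cost at resolution $\lambda^{2+\eps}$ is $O(1/\eps)$ times the optimum at resolution $\lambda$. Comparison with the standard linear program cannot give such a guarantee. The main step is a method for finding small sparse sets that loses neither a logarithm nor a square root in the expansion. Under the Small-Set Expansion Hypothesis, no constant factor is possible if $\lambda$ is left unchanged. For the degree-weighted objective that corresponds to modularity, we prove that approximation is as hard as it is for minimum multicut.
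\end{abstract}

\section{Introduction}
A large network usually contains meaningful groups at several scales. For this reason many objectives for community detection have a resolution parameter, which sets how large and how dense the groups should be. Such objectives are mostly optimized by heuristics, and little is known about how close those heuristics come to the optimum.

The \lcc framework of Veldt, Gleich, and Wirth~\cite{VGW} makes the question precise by casting it as correlation clustering. A parameter $\lambda\in(0,1)$ moves the objective from sparsest cut, through ordinary correlation clustering at $\lambda=1/2$, to cluster deletion. A degree-weighted version has the same optimal solutions as modularity. Those authors gave a 3-approximation for $\lambda>1/2$. They asked whether a similar guarantee exists for small $\lambda$, or whether the complexity of the problem changes there.

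Small $\lambda$ is the regime that matters for sparse networks, since every cluster of an optimal solution has edge density at least $\lambda$. The best ratio known in this regime is $O(\log(1/\lambda))$~\cite{JKMM}, which matches the integrality gap of the standard linear program~\cite{GVW,JKMM}. In practice, however, $\lambda$ is tuned on a logarithmic scale. This suggests a second question: can we obtain a constant factor if the output is judged at a somewhat coarser resolution than the optimum?

\paragraph{Our Contributions}
We address both questions. In summary, we provide:
\begin{itemize}[nosep]
\item A polynomial-time algorithm that, for every $\lambda\le 1/2$, returns a clustering whose cost at resolution $\lambda^{2+\eps}$ is $O(1/\eps)$ times the optimum at resolution $\lambda$ (Theorem~\ref{thm:main}). The factor depends on neither $\lambda$, the degrees, nor the number of nodes.
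\item A method that competes with any set of $s$ nodes by finding a set of $O(s^{2+\eps})$ nodes whose expansion is larger by a factor of only $O(1/\eps)$ (Corollary~\ref{cor:sse}). The size loss shrinks further when degrees are large (Theorem~\ref{thm:finder}), which is what \lcc requires.
\item A proof that, under the Small-Set Expansion Hypothesis, standard \lcc has no constant-factor approximation at unchanged resolution (Theorem~\ref{thm:sse}).
\item A proof that degree-weighted \lcc, at the resolution that defines modularity, is as hard to approximate as minimum multicut (Theorem~\ref{thm:multicut}).
\end{itemize}

These results do not determine the true approximation ratio of standard \lcc, and they do not improve the bound $O(\log(1/\lambda))$ at unchanged resolution. Our positive result is a bicriteria guarantee. It is informative only when a single cluster is expensive at resolution $\lambda^{2+\eps}$. For bounded-degree graphs on $n$ nodes, this means roughly $\lambda\gg n^{-1/2}$.

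\section{Background and Related Work}
Let $G=(V,E)$ be a simple unweighted graph with $n$ nodes and $m$ edges. Node $v$ has neighborhood $N(v)$ and degree $d_v$. The number of edges leaving $S\subseteq V$ is $\cut(S)$. For a clustering $\C$, let $\cut(\C)$ count the edges between clusters, and let $\non(\C)$ count the non-adjacent pairs inside clusters. We write $q(S)=\sum_{v\in S}q_v$ and $z_+=\max\{z,0\}$.

\subsection{Correlation Clustering and \lcc}
In correlation clustering~\cite{BBC}, some pairs of nodes are labeled positive and some negative. The goal is to minimize the weight of positive pairs that are separated plus the weight of negative pairs that are joined. When pairs may be unlabeled, the problem is equivalent to minimum multicut even with unit weights, and the best known ratio is $O(\log n)$~\cite{CGW,DEFI}. The Unique Games Conjecture rules out every constant factor~\cite{CKKRS}, and a recent preprint announces a proof of that conjecture~\cite{OAI-UG}.

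Standard \lcc minimizes
\[
\cost_\lambda(\C)=(1-\lambda)\cut(\C)+\lambda\non(\C),
\]
and we denote the optimum by $\OPT_\lambda$. Its standard relaxation is the following program, in which $x$ ranges over pseudometrics on $V$ with values in $[0,1]$:
\begin{equation}\label{eq:lp}
\LP_\lambda=\min_x\ (1-\lambda)\sum_{\{u,v\}\in E}x_{uv}+\lambda\sum_{\{u,v\}\notin E}(1-x_{uv}).
\end{equation}
For $\lambda\le1/2$, Jafarov et al.\ round it within a factor $3+2\ln((1-\lambda)/\lambda)$~\cite{JKMM}.

Much more is known for large $\lambda$. At $\lambda=1/2$, the cluster LP of Cao et al.~\cite{Cao24} has led to the ratio $1.3865+\eps$ of Garc\'ia-Soriano and Schohn~\cite{GS}. At the far end, cluster deletion has a 2-approximation~\cite{VGW} and is as hard to approximate as vertex cover~\cite{CX}. We borrow the outer framework of~\cite{GS}: an LP with one variable per cluster, solved by approximate separation in its dual.

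\subsection{Modularity and the Degree-Weighted Objective}
Degree-weighted \lcc charges $1-\lambda d_ud_v$ for separating adjacent nodes $u,v$, and $\lambda d_ud_v$ for joining non-adjacent ones. At $\lambda=1/(2m)$ its minimizers are the clusterings of maximum modularity~\cite{NG,VGW}. When all weights are nonnegative it is an instance of weighted correlation clustering, and so has an $O(\log n)$-approximation.

\subsection{Sparsest Cut and Small-Set Expansion}
The expansion of a set $S$ is $\cut(S)/|S|$. Sparsest cut asks, up to a factor of two, for the least expansion of a set with at most $n/2$ nodes. It has an $O(\sqrt{\log n})$-approximation~\cite{ARV}, and a recent preprint shows that every constant factor is NP-hard in capacitated graphs~\cite{OAI-SC}.

For sets of at most $s$ nodes, Bansal et al.\ achieve the ratio $O(\sqrt{\log n\log(n/s)})$ while exceeding $s$ by a constant factor~\cite{BFK}. Anand et al.\ give ratios polylogarithmic in the number of edges in the optimal cut~\cite{ALLS}. The closest precedent for allowing a polynomial loss in size comes from random walks~\cite{ABS,OT,KL}. Given a set of volume $s$ and conductance $\phi$, these methods find a set of volume $O(s^{1+\eps})$ and conductance $O(\sqrt{\phi/\eps})$. Because of the square root, this is not a constant-factor approximation. We give up more in size and remove the square root.

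We use the Small-Set Expansion Hypothesis (SSEH)~\cite{RS} only through the following consequence. The volume of a set is the sum of its degrees.

\begin{theorem}[{\cite[Theorem 3.5 of the full version]{RST}; see also~\cite{WAPL}}]\label{thm:rst}
Assume SSEH. There is a constant $c>0$ such that, for every integer $p\ge2$ and every sufficiently small $\eta>0$, it is NP-hard to distinguish the following cases for a multigraph $H$ with $m_0$ edges.
\begin{enumerate}[nosep,label=(\alph*)]
\item The nodes split into $p$ sets of equal volume, with at most $2\eta m_0$ edges between different sets.
\item Every set with between $1/10$ and $9/10$ of the total volume has at least $c\sqrt\eta\,m_0$ boundary edges.
\end{enumerate}
\end{theorem}

\subsection{Online Concave Maximization}
Our algorithm uses the regret bound for projected gradient ascent.

\begin{theorem}[Zinkevich~\cite{Zin}]\label{thm:regret}
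Let $\mathcal P$ be a compact convex set of diameter at most $D$. Let $f_1,\dots,f_N$ be concave functions with supergradients of norm at most $\Gamma$. Start at any $K^1\in\mathcal P$. Obtain $K^{t+1}$ by adding $D/(\Gamma\sqrt N)$ times a supergradient of $f_t$ at $K^t$, and projecting onto $\mathcal P$. Then
\[
\frac1N\sum_{t=1}^Nf_t(K^t)\ \ge\ \frac1N\sum_{t=1}^Nf_t(K)-\frac{D\Gamma}{\sqrt N}\qquad\text{for every }K\in\mathcal P .
\]
\end{theorem}

The bound is deterministic. Hence $f_t$ may depend on $K^t$, and the point $K$ may be chosen after the whole run is known. Using regret bounds to meet self-referential conditions on average is a known idea; see for example~\cite{EVI}.

\section{Theoretical Results}
We begin with the obstacles, which explain the form of our algorithmic guarantee.

\subsection{Connection to Multicut}
An edge with $\lambda d_ud_v=1$ has weight zero in the degree-weighted objective, so it behaves like an unlabeled pair. This lets the objective express every instance of correlation clustering.

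\begin{theorem}\label{thm:multicut}
Suppose that degree-weighted \lcc with $\lambda=1/(2m)$ has a polynomial-time $\alpha(n)$-approximation on graphs where all weights are nonnegative, with $\alpha$ nondecreasing. Then unit-weight correlation clustering with unlabeled pairs has a polynomial-time $4\alpha(h^{O(1)})$-approximation on $h$ nodes. In particular, under the Unique Games Conjecture, every constant factor is NP-hard.
\end{theorem}

\begin{proof}
Let $H=(U,E^+,E^-)$ be an instance on $h$ nodes, with positive and negative degrees $d_u^+$ and $d_u^-$. Its optimum is zero exactly when the components of $E^+$ form a perfect solution, so we assume $\OPT(H)\ge1$. Put $r=6h^2$ and $d=r^2+r-2|E^-|$, so that $d\ge r^2$.

The graph $G$ has $d-r$ \emph{hubs}, which include the nodes of $U$. Two hubs are adjacent unless they form a pair in $E^-$. Each pair in $E^+$ receives a \emph{connector}, a new node adjacent to its two ends. Finally, hub $u$ receives $r+1+d_u^--d_u^+$ pendant leaves, where $d_u^\pm=0$ outside $U$. Every hub then has degree $d$, and
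\[
2m=(d-r)d+(d-r)(r+1)+2|E^-|=d^2 .
\]
Thus $\lambda=1/d^2$. An edge between hubs has weight $0$, a pair in $E^-$ has weight $1$, and an edge at a connector has weight $1-2/d$. No weight is negative. A clustering of $G$ of cost $z$ therefore restricts to a clustering of $H$ with at most $z/(1-2/d)$ mistakes.

Conversely, take an optimal clustering of $H$. Place each leaf with its hub and each connector with one of its ends. Give every hub outside $U$ its own cluster. Beyond $\OPT(H)$, we pay only for non-edges that involve a leaf or a connector. The hubs outside $U$ contribute at most $d\binom{r+1}{2}/d^2\le1$. The leaves and connectors attached to $U$ have total degree $\sigma\le3hr\le hd$, so they contribute at most $\sigma(hd+\sigma)/d^2\le6h^2/r=1$. The optimum of $G$ is thus at most $\OPT(H)+2\le3\OPT(H)$. Since $3/(1-2/d)<4$, the theorem follows.
\end{proof}

\subsection{Connection to Small-Set Expansion}
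The standard objective has no pairs of weight zero. Its difficulty comes instead from the implicit limit on cluster sizes.

\begin{theorem}\label{thm:sse}
Assume SSEH and fix $\delta>0$. It is NP-hard to approximate standard \lcc within any constant factor, even when $n^{-\delta}\le\lambda\le1/2$.
\end{theorem}

\begin{proof}
Fix a large integer $p$, choose $\eta\le1/p^2$ small enough for Theorem~\ref{thm:rst}, and let $H$ be an instance with no isolated nodes. Form $G$ by attaching to each node as many leaves as its degree in $H$, deleting loops, and subdividing every other edge of $H$. Set $\lambda=\eta p/m_0$.

In case (a), put leaves with their parents and each subdividing node with one of its neighbors. Each of the $p$ clusters has at most $6m_0/p$ nodes. The cost is at most $2\eta m_0+\lambda p\cdot18m_0^2/p^2=20\eta m_0$.

In case (b), consider any clustering of $G$. If it cuts more than $m_0/2$ edges, it costs at least $m_0/4$. Otherwise consider the partition it induces on $H$. If no part has more than $9/10$ of the volume, then some union of parts has between $1/10$ and $9/10$ of it, and the cost is at least $c\sqrt\eta\,m_0/2$. If some part has more than $9/10$ of the volume, its cluster contains more than $1.8m_0-m_0/2$ leaves. Leaves are pairwise non-adjacent, so the cost is at least $\lambda m_0^2/2=\eta pm_0/2$. In every case the cost is $\Omega(p\cdot\eta m_0)$, which gives a gap of $\Omega(p)$.

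Splitting a cluster along connected components never increases the cost. Taking polynomially many disjoint copies of $G$ therefore preserves the gap, and makes $\lambda\ge n^{-\delta}$.
\end{proof}

Dividing $\lambda$ by a constant changes every cost by at most a constant factor. Theorem~\ref{thm:sse} thus shows that a constant-factor guarantee needs a super-constant change of resolution.

\subsection{Limits of the Linear Program}
One might hope that a polynomial change of resolution would let us round~\eqref{eq:lp} with constant loss. The expander example of~\cite{GVW}, with different parameters, shows that it does not.

\begin{proposition}\label{prop:gap}
For every fixed $a\ge1$ there are graphs and values $\lambda\to0$ for which $\OPT_{\lambda^a}=\Omega(\log(1/\lambda))\cdot\LP_\lambda$.
\end{proposition}

\begin{proof}
Take a 3-regular expander and $\lambda=n^{-1/a}$. Let $r=\lfloor\frac12\log_2(1/\lambda)\rfloor$ and $x_{uv}=\min\{1,\operatorname{dist}(u,v)/r\}$. Each node has at most $3\cdot2^r$ nodes within distance $r$, so $\LP_\lambda\le3n/(2r)+3n\sqrt\lambda=O(n/r)$. At resolution $\lambda^a=1/n$, a cluster with more than $n/2$ nodes costs $\Omega(n)$. If there is no such cluster, $\Omega(n)$ edges are cut.
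\end{proof}

\subsection{Equivalences and Approximations}
Table~\ref{tab} collects the resulting picture. The middle row is proved in the next section.

\begin{table}[h]
\centering
\caption{Approximability of \lcc for $\lambda\le1/2$.}\label{tab}
\begin{tabular}{lll}
\toprule
Objective & Algorithm & Obstacle\\
\midrule
Standard & $O(\log(1/\lambda))$~\cite{JKMM} & no constant under SSEH (Thm.~\ref{thm:sse})\\
Standard, judged at $\lambda^{2+\eps}$ & $O(1/\eps)$ (Thm.~\ref{thm:main}) & LP gap $\Omega(\log(1/\lambda))$ (Prop.~\ref{prop:gap})\\
Degree-weighted, $\lambda=1/(2m)$ & $O(\log n)$~\cite{CGW,DEFI} & as hard as multicut (Thm.~\ref{thm:multicut})\\
\bottomrule
\end{tabular}
\end{table}

\section{Algorithms}
We first show how to find one good cluster, given prices on the nodes. We then remove the near-cliques of the graph and use the single-cluster method to cover what remains. Throughout, $0<\eps\le1/2$.

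\subsection{Finding One Sparse Cluster}
The input consists of a graph on at most $n$ nodes, prices $0\le q_v\le d_v$, an integer $1\le k\le n$, and numbers $R\in[1,4n^2]$ and $Q\in[n^{-2},n^2]$. A set $S$ is a \emph{witness} if
\[
|S|=k,\qquad Q\le q(S)\le2Q,\qquad\cut(S)\le\eps Q/12,
\]
and every $v\in S$ satisfies $|N(v)\cap S|\ge d_v/3$ and $d_v\ge k/R$. We set
\[
\gamma=\frac1{1+\eps},\qquad\kappa=\frac3\eps,\qquad M=(144R)^{1+\eps},\qquad\Lambda=300nM .
\]
Note that $\kappa\ge6$ and $\kappa\ge(1+\gamma)/(1-\gamma)$.

\paragraph{Fractional clusters.}
Let $U=\{u:d_u\ge k/R\}$. Each \emph{center} $u\in U$ holds a function $K_u:V\to[0,\Lambda]$. Its \emph{height} is the average $a(K_u)=\frac1{d_u}\sum_{v\in N(u)}K_u(v)$. Let $\mathcal P$ be the polytope of families $K=(K_u)_{u\in U}$ such that
\begin{equation}\label{eq:poly}
\sum_{v\in V}\Big(\frac1k+\frac{q_v}Q\Big)K_u(v)\le18\,a(K_u)\qquad\text{for every }u\in U .
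\end{equation}
This constraint alone is weak, because $K_u$ may spread almost all of its mass thinly over the whole graph. Raising $K_u$ to the power $1+\gamma$ suppresses the thin part. The difficulty is to keep the boundary of the powered function small, which is not a convex requirement.

\paragraph{The payoff.}
Let $W=(W_u)_{u\in U}$ be a second family of nonnegative functions, called \emph{weights}. For adjacent nodes $v,w$, define
\[
\delta_u(v,w)=W_u(v)\big(K_u(v)-K_u(w)\big)_+-\min\{K_u(v),K_u(w)\}\big(W_u(w)-W_u(v)\big)_+ .
\]
The first term is a charge for a drop in $K_u$, and the second is a refund for a rise in $W_u$. With $r_v=q_v-Q/(2k)$, the payoff is
\[
F(W,K)=\sum_{u\in U}\Big[\sum_{v\in V}r_vW_u(v)K_u(v)-\kappa\sum_{\{v,w\}\in E}\big(\delta_u(v,w)+\delta_u(w,v)\big)\Big].
\]
By inspection, $F$ is concave in $K$ and convex in $W$.

Let $\omega(s)=(1+s)^\gamma$, and let $\omega(K)$ denote its entrywise application. The analysis rests on two facts about the refund. For any weights, a witness can be rescaled so that the refund covers every charge inside it. When $W=\omega(K)$, on the other hand, the refund covers at most a $\gamma$ fraction of the charge. Algorithm~\ref{alg:sw} uses the regret bound to pass from the first situation to the second.

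\begin{algorithm}[tb]
\caption{\sw}\label{alg:sw}
\begin{algorithmic}
\State \textbf{Input:} a graph, prices $q$, and parameters $k,R,Q,\eps$
\State \textbf{Output:} a set $T$, or failure
\State $D\gets n\Lambda$, \ $\Gamma\gets n(n^2+2\kappa n)(1+\Lambda)$, \ $N\gets\lceil(8D\Gamma/(\Lambda Q))^2\rceil$, \ $K^1\gets0$
\For{$t=1$ to $N$}
  \For{each $u\in U$ and each level set $T=\{v:K^t_u(v)>s\}$}
    \If{$|T|\le18kM$ and $q(T)>\cut(T)+\frac Q{4k}|T|$} \Return $T$
    \EndIf
  \EndFor
  \State $W^t\gets\omega(K^t)$
  \State Obtain $K^{t+1}\in\mathcal P$ by the step of Theorem~\ref{thm:regret} with $f_t=F(W^t,\cdot)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fill}
If a witness exists, then for all weights $W\ge1$ there is $K^*\in\mathcal P$ with $F(W,K^*)\ge\Lambda Q/4$.
\end{lemma}

\begin{proof}
Let $S$ be a witness, and note that $S\subseteq U$. We run a filling process over time $\theta\in[0,\Lambda)$. Each node of $S$ has a \emph{mass}, initially zero. Let $B_\theta$ be the set of nodes of $S$ whose mass is still below $\Lambda$, and let
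\[
A_\theta=\{u\in S:|N(u)\cap B_\theta|\ge d_u/6\}.
\]
The mass of each $v\in B_\theta$ grows at rate $\sum_{u\in A_\theta}W_u(v)$, and other masses stay fixed. Both sets only shrink, so the rates change finitely often. Let $t_u$ be the total time that $u$ spends in $A_\theta$, and $b_v$ the total time that $v$ spends in $B_\theta$. Both are zero outside $S$. Define
\[
K^*_u(v)=\min\{t_u,b_v\},\qquad m_v=\sum_{u\in U}W_u(v)K^*_u(v).
\]
Then $m_v$ is the final mass of $v$, so $m_v\le\Lambda$, and $m_v=0$ outside $S$.

\paragraph{Feasibility.}
The left side of~\eqref{eq:poly} is at most $t_u(1+q(S)/Q)\le3t_u$. While $u\in A_\theta$, at least $d_u/6$ of its neighbors lie in $B_\theta$, so $a(K^*_u)\ge t_u/6$. Hence $K^*\in\mathcal P$.

\paragraph{One edge.}
Consider an edge $\{v,w\}$ with $b_v\ge b_w$. Then $K^*_u(v)\ge K^*_u(w)$ for every $u$, so $\delta_u(w,v)\le0$ and
\[
\delta_u(v,w)\le W_u(v)\big(K^*_u(v)-K^*_u(w)\big)-K^*_u(w)\big(W_u(w)-W_u(v)\big)=W_u(v)K^*_u(v)-W_u(w)K^*_u(w).
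\]
Summing over centers gives
\begin{equation}\label{eq:edge}
\sum_{u\in U}\big(\delta_u(v,w)+\delta_u(w,v)\big)\le m_v-m_w .
\end{equation}
Call $v\in S$ \emph{full} if $m_v=\Lambda$, and \emph{short} otherwise. A short node has the largest possible value $b_v=\Lambda$. The left side of~\eqref{eq:edge} is therefore bounded as follows:
\begin{itemize}[nosep]
\item by $\Lambda$ for an edge leaving $S$, and by $0$ for an edge outside $S$;
\item by $0$ for an edge between full nodes;
\item by $0$ for an edge between short nodes, since we may then name the ends so that $m_v\le m_w$;
\item by $-(\Lambda-m_v)$ for an edge between a short node $v$ and a full node.
\end{itemize}

\paragraph{Short nodes.}
Let $v$ be short. If $A_\theta$ were nonempty at all times, the mass of $v$ would grow at rate at least $1$ and would reach $\Lambda$. So $A_\theta$ is empty at some time $\theta$. At that time $v$ has fewer than $d_v/6$ neighbors in $B_\theta$. It has at least $d_v/3$ neighbors in $S$, and thus at least $d_v/6$ full neighbors. Consequently
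\[
F(W,K^*)\ge\sum_{v\in S}r_vm_v-\kappa\Lambda\cut(S)+\sum_{v\in S}\frac{\kappa d_v}6(\Lambda-m_v)\ge\Lambda\big(r(S)-\kappa\cut(S)\big),
\]
where the last step uses $\kappa d_v/6\ge d_v\ge r_v$. Finally, $r(S)\ge Q/2$ and $\kappa\cut(S)\le Q/4$.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose $K\in\mathcal P$ and $F(\omega(K),K)>36nQM$. Then some level set $T$ of some $K_u$ satisfies $|T|\le18kM$ and $q(T)>\cut(T)+\frac Q{4k}|T|$.
\end{lemma}

\begin{proof}
Let $g(s)=s\,\omega(s)$, which is increasing and convex for $s\ge0$. Put $h_u=g(K_u)$ and $W=\omega(K)$.

\paragraph{The refund leaves a constant share of the charge.}
Take an edge with $K_u(w)=y\le z=K_u(v)$. Since $\omega$ is concave,
\[
y\big(\omega(z)-\omega(y)\big)\le\gamma y(1+y)^{\gamma-1}(z-y)\le\gamma\,\omega(z)(z-y).
\]
It follows that
\begin{align*}
\delta_u(v,w)+\delta_u(w,v)&=\omega(z)(z-y)-y\big(\omega(z)-\omega(y)\big)\ge(1-\gamma)\,\omega(z)(z-y),\\
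g(z)-g(y)&=\omega(z)(z-y)+y\big(\omega(z)-\omega(y)\big)\le(1+\gamma)\,\omega(z)(z-y).
\end{align*}
Because $\kappa\ge(1+\gamma)/(1-\gamma)$, we obtain
\begin{equation}\label{eq:self}
F(\omega(K),K)\le\sum_{u\in U}\Big[\sum_vr_vh_u(v)-\sum_{\{v,w\}\in E}|h_u(v)-h_u(w)|\Big].
\end{equation}

\paragraph{Removing the thin part.}
Fix $u$ and write $a=a(K_u)$. If $a=0$ then $K_u=0$ by~\eqref{eq:poly}, so assume $a>0$. Let $h'_u=(h_u-g(a/M))_+$. This function is supported where $K_u>a/M$, and by~\eqref{eq:poly} there are at most $18kM$ such nodes. Its differences across edges are no larger than those of $h_u$. Moreover $h_u-h'_u\le\omega(a/M)K_u$, so~\eqref{eq:poly} gives
\[
\sum_vq_v\big(h_u(v)-h'_u(v)\big)\le18Qa\,\omega(a/M).
\]
If $a<M$, the right side is at most $36QM$. If $a\ge M$, then $\omega(a/M)\le2\omega(a)/M^\gamma$ and $M^\gamma=144R$. The right side is then at most
\[
\frac Q{4R}\,g(a)\le\frac Q{4k}\,d_u\,g(a)\le\frac Q{4k}\sum_vh_u(v),
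\]
by Jensen's inequality on $N(u)$. In both cases,
\[
\sum_v\Big(q_v-\frac Q{4k}\Big)h'_u(v)\ge\sum_vr_vh_u(v)-36QM .
\]

\paragraph{Choosing a level set.}
Let $\Phi(T)=q(T)-\frac Q{4k}|T|-\cut(T)$. Summing the last inequality over $u$ and using~\eqref{eq:self},
\[
\sum_{u\in U}\int_0^\infty\Phi\big(\{v:h'_u(v)>s\}\big)\,ds\ \ge\ F(\omega(K),K)-36nQM>0 .
\]
Some set in this integral has $\Phi>0$. It is a level set of $K_u$ with at most $18kM$ nodes.
\end{proof}

\begin{theorem}\label{thm:finder}
Algorithm \sw runs in time polynomial in the input size and $1/\eps$. If a witness exists,it returns a set $T$ with
\[
|T|\le18k\,(144R)^{1+\eps}\qquad\text{and}\qquad q(T)>\cut(T)+\frac Q{4k}|T| .
\]
\end{theorem}

\begin{proof}
The polytope has diameter at most $D$. All weights lie in $[1,1+\Lambda]$, so each coordinate of a supergradient has absolute value at most $(n^2+2\kappa n)(1+\Lambda)$, and $\Gamma$ bounds its norm. The number of rounds is polynomial, and each projection is a convex qu…quadratic program.

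Suppose that a witness exists and that all $N$ rounds are run. Let $\overline W$ be the average of $W^1,\dots,W^N$, and let $K^*$ be the point that Lemma~\ref{lem:fill} provides for $\overline W$. By Theorem~\ref{thm:regret} and the convexity of $F$ in the weights,
\[
\frac1N\sum_tF(W^t,K^t)\ge\frac1N\sum_tF(W^t,K^*)-\frac{\Lambda Q}8\ge F(\overline W,K^*)-\frac{\Lambda Q}8\ge\frac{\Lambda Q}8>37nQM .
\]
Some $K^t$ therefore satisfies the hypothesis of Lemma~\ref{lem:round}, and the algorithm would have returned in round $t$.

We have described the algorithm in exact arithmetic. The function $F$ has polynomially bounded Lipschitz constants, and the last inequality exceeds what Lemma~\ref{lem:round} needs by $nQM$. Polynomially many bits of precision therefore suffice.
\end{proof}

\subsection{$O(1/\eps)$-Approximation for Small Sparse Sets}
The degree conditions on a witness hold automatically for a minimal profitable set. Put
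\[
\rho=24/\eps\qquad\text{and}\qquad c_\lambda(S)=\cut(S)+\lambda\binom{|S|}2 .
\]

\begin{lemma}\label{lem:min}
Let $\lambda\ge0$ and $0\le q_v\le d_v$ for all $v$. Let $S$ be minimal under inclusion subject to $q(S)>\rho\,c_\lambda(S)$. Let $k=|S|$, and let $Q$ be the power of two with $Q\le q(S)<2Q$. Then $\cut(S)\le\eps Q/12$ and $Q\ge6\lambda k^2$, and every $v\in S$ has more than $d_v/3+\lambda k/4$ neighbors in $S$.
\end{lemma}

\begin{proof}
For $v\in S$, minimality gives
\[
d_v\ge q_v>\rho\big(c_\lambda(S)-c_\lambda(S\setminus\{v\})\big)=\rho\big(d_v-2|N(v)\cap S|+\lambda(k-1)\big).
\]
Since $\rho\ge48$, this forces $k\ge2$ and $2|N(v)\cap S|>\frac23d_v+\lambda k/2$. The other two claims follow from $2Q>\rho\,c_\lambda(S)$ and $\binom k2\ge k^2/4$.
\end{proof}

\begin{corollary}\label{cor:sse}
Given $s$ and $\phi>0$ such that some set of at most $s$ nodes has expansion below $\phi$, one can find in polynomial time a set of at most $18s(144s)^{1+\eps}$ nodes with expansion below $24\phi/\eps$. In particular, sparsest cut has an $O(1/\eps)$-approximation on graphs with an optimal side of size $s$ such that $18s(144s)^{1+\eps}\le n/2$.
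\end{corollary}

\begin{proof}
If $\phi<1/n$, the promised set has no boundary, and we return a smallest component. Otherwise set $q_v=\rho\phi$ for all $v$. If some $d_v<q_v$, return $\{v\}$. If not, apply Lemma~\ref{lem:min} with $\lambda=0$ to a minimal qualifying subset of the promised set. That subset is a witness with $k\le s$ and $R=k$. Run \sw for every $k\le s$ and every power of two $Q$ in range, with $R=k$. For sparsest cut, try all powers of two as $\phi$.
\end{proof}

\subsection{Removing Near-Cliques}
The cost $c_\lambda$ charges for all pairs in a cluster, whereas \lcc charges only for non-edges. The difference is at most $\lambda m$ in total. This can be far larger than $\OPT_\lambda$, but only because of well-separated near-cliques. We remove these first, in the spirit of preclustering~\cite{Cao24}.

\begin{lemma}\label{lem:pre}
For $\lambda\le1/2$, one can sample in polynomial time a family of disjoint clusters with the following properties.
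\begin{enumerate}[nosep,label=(\alph*)]
\item The number of edges leaving these clusters, plus $\lambda$ times the number of non-edges inside them, is at most $20\OPT_\lambda$ in expectation.
\item The subgraph $G'=(V',E')$ induced by the remaining nodes always has $\lambda|E'|\le100\OPT_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ solve~\eqref{eq:lp}, and let $B(u,r)=\{v:x_{uv}\le r\}$. Define
\[
\ell_u=\sum_{v\in N(u)}x_{uv}+\sum_{v\notin N(u)\cup\{u\}}(1-x_{uv}).
\]
Since $1-\lambda\ge\lambda$, we have $\lambda\sum_u\ell_u\le2\OPT_\lambda$. Call $u$ \emph{tight} if $\ell_u<d_u/100$. By Markov's inequality, a tight node has $|B(u,0.1)|>1+0.9d_u$ and $|B(u,0.9)|<1+1.1d_u$.

Suppose that $u$ and $v$ are tight, with $x_{uv}\le0.8$ and $d_u\le d_v$. The balls $B(u,0.1)$ and $B(v,0.1)$ both lie in $B(u,0.9)$, and they are too large to be disjoint. Hence $x_{uv}\le0.2$. Let $X$ be a maximal set of tight nodes at pairwise distance more than $0.8$. Every tight node is then within distance $0.2$ of $X$.

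Choose $r$ uniformly from $[0.2,0.3]$, and output the disjoint balls $B(u,r)$ for $u\in X$. An edge $\{v,w\}$ with $x_{vw}<0.1$ cannot join two different balls. It leaves a ball only if $r$ falls between the distances from $v$ and from $w$ to $X$. Every edge therefore leaves a ball with probability at most $10x_{vw}$. A non-edge inside a ball has $1-x_{vw}\ge0.4$. Together with $1-\lambda\ge1/2$, this proves (a).

No remaining node is tight, so $\lambda|E'|\le50\lambda\sum_u\ell_u$, which proves (b).
\end{proof}

\subsection{$O(1/\eps)$-Approximation for \lcc with Squared Resolution}
Let $\mu=10^{-5}\lambda^{2+\eps}$. On the graph $G'$ we use the covering program
\begin{equation}\label{eq:cover}
\min\ \sum_{T\subseteq V'}z_T\,c_\mu(T)\qquad\text{subject to}\qquad\sum_{T\ni v}z_T\ge1\ \ (v\in V'),\qquad z\ge0 .
\end{equation}
Its dual maximizes $q(V')$ over $q\ge0$, subject to $q(T)\le c_\mu(T)$ for every $T$. Algorithm~\ref{alg:sq} gives the full method. Its last two steps are the rounding of Kleinberg and Tardos~\cite{KT}, which is also used for the cluster LP~\cite{Cao24}.

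\begin{algorithm}[tb]
\caption{\sq}\label{alg:sq}
\begin{algorithmic}
\State \textbf{Input:} a graph $G$, $\lambda\in(0,1/2]$, $\eps\in(0,1/2]$
\State \textbf{Output:} a clustering of $G$
\State If $\lambda<n^{-2}$, return the connected components
\State Output the clusters of Lemma~\ref{lem:pre}, and let $G'$ be the remaining graph
\State Compute a solution $z$ of~\eqref{eq:cover} with small support, using \sw to separate the dual
\State Give each $T$ in the support an independent exponential clock of rate $z_T$
\State Assign each node of $G'$ to the earliest set containing it
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For all $\lambda,\eps\in(0,1/2]$, algorithm \sq runs in time polynomial in the input size and $1/\eps$, and returns a clustering $\C$ with
\[
\mathbb E\big[\cut(\C)+\lambda^{2+\eps}\non(\C)\big]\le O(1/\eps)\cdot\OPT_\lambda .
\]
\end{theorem}

\begin{proof}
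If $\lambda<n^{-2}$, the components cost less than a single cut edge and are optimal. So assume $\lambda\ge n^{-2}$. Degrees and cuts now refer to $G'$. We may assume that $G'$ has an edge, since otherwise singletons cost nothing.

Let $\C^*$ be the restriction to $V'$ of an optimal clustering at resolution $\lambda$, and put $Z=\sum_{S\in\C^*}c_\lambda(S)$. By Lemma~\ref{lem:pre}(b),
\[
\lambda\le Z\le2\cut(\C^*)+\lambda\non(\C^*)+\lambda|E'|\le104\OPT_\lambda .
\]

\paragraph{Separation.}
We claim that, given $q\ge0$ with $q(V')>\rho Z$, we can find a set $T$ with $q(T)>c_\mu(T)$. If some $q_v>d_v$, take $T=\{v\}$. Otherwise, some cluster of $\C^*$ has $q(S)>\rho\,c_\lambda(S)$. By Lemma~\ref{lem:min}, a minimal such set is a witness for $R=4/\lambda$, some $k$, and some power of two $Q$ with $6\lambda k^2\le Q\le n^2$.

We run \sw for all choices of $k$ and $Q$. For the right choice, Theorem~\ref{thm:finder} returns a set $T$ with $|T|\le18kM$, where $M=(576/\lambda)^{1+\eps}$. This set satisfies
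\[
q(T)-\cut(T)>\frac Q{4k}|T|\ge\frac{3\lambda k}2|T|\ge\frac\lambda{6M}\binom{|T|}2\ge\mu\binom{|T|}2,
\]
because $6\cdot576^{3/2}<10^5$. This proves the claim.

\paragraph{Solving the covering program.}
We use the standard argument for approximate separation~\cite{CV,GS}. For a target $L$, run the ellipsoid method on the dual constraints together with $q(V')\ge L$, and abandon the run if the procedure above finds no violated constraint. If $L>\rho Z$, the run is never abandoned. It then produces polynomially many constraints that certify infeasibility. By duality, program~\eqref{eq:cover} restricted to these sets has value below $L$. We try the powers of two as $L$, in increasing order from just below $\lambda$. This yields a solution $z$ of polynomial support and value at most $2\rho Z$.

\paragraph{Rounding.}
Two nodes end up together exactly when the earliest set containing either of them contains both. The sets containing either node have total weight at least $1$. The nodes are therefore separated with probability at most the weight of the sets containing exactly one of them. They are joined with probability at most the weight of the sets containing both. Summing over pairs, the expected value of $\cut+\mu\non$ on $G'$ is at most $\sum_Tz_Tc_\mu(T)\le2\rho Z$.

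Adding the contribution of Lemma~\ref{lem:pre}(a) gives
\[
\mathbb E\big[\cut(\C)+\mu\non(\C)\big]\le(20+208\rho)\OPT_\lambda .
\]
The theorem follows, since $\rho=24/\eps$ and $\lambda^{2+\eps}=10^5\mu$.
\end{proof}

The guarantee becomes a true approximation when the optimal cost changes slowly with the resolution.

\begin{corollary}
Let $\bar\lambda=\lambda^{1/(2+\eps)}\le1/2$. If $\OPT_{\bar\lambda}\le\beta\OPT_\lambda$, then running \sq at $\bar\lambda$ gives an $O(\beta/\eps)$-approximation in expectation for \lcc at $\lambda$.
\end{corollary}

\begin{proof}
The output satisfies $\mathbb E[\cost_\lambda(\C)]\le O(1/\eps)\OPT_{\bar\lambda}$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}
Under SSEH, small resolutions are indeed harder than large ones: standard \lcc has no constant-factor approximation. A constant factor returns, for every $\lambda$, once the output is judged at resolution $\lambda^{2+\eps}$. The degree-weighted objective is as hard as multicut, so improving its $O(\log n)$ ratio would also improve the ratio for that problem.

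Three questions remain. First, we do not know whether the exponent $2+\eps$ can be lowered to $1+\eps$. Our method stops at $2$ because, when $\gamma=1$, the refund in Lemma~\ref{lem:round} cancels the charge to first order. Second, Theorem~\ref{thm:sse} is conditional. The stated form of the hardness result for sparsest cut in~\cite{OAI-SC} does not guarantee a balanced cut in the satisfiable case, so we could not use it to remove the hypothesis. Third, our constants and running time are far from practical, and we report no experiments. It would be useful to know whether the reweighting in \sw can be carried out locally.

\begin{thebibliography}{99}\small
\bibitem{ALLS} A.~Anand, E.~Lee, J.~Li, and T.~Saranurak. Approximating small sparse cuts. \emph{STOC}, 2024.
\bibitem{ABS} S.~Arora, B.~Barak, and D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{J.~ACM}, 62(5), 2015.
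\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J.~ACM}, 56(2), 2009.
\bibitem{BBC} N.~Bansal, A.~Blum, and S.~Chawla. Correlation clustering. \emph{Machine Learning}, 56, 2004.
\bibitem{BFK} N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and R.~Schwartz. Min-max graph partitioning and small set expansion. \emph{SIAM J.~Comput.}, 43(2), 2014.
\bibitem{Cao24} N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl. Understanding the cluster linear program for correlation clustering. \emph{STOC}, 2024.
\bibitem{CX} Y.~Cao and Y.~Xu. Cluster deletion is as hard to approximate as vertex cover. arXiv:2608.04883, 2026.
\bibitem{CV} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3), 2002.
\bibitem{CGW} M.~Charikar, V.~Guruswami, and A.~Wirth. Clustering with qualitative information. \emph{J.~Comput.\ Syst.\ Sci.}, 71(3), 2005.
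\bibitem{CKKRS} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani, and D.~Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Computational Complexity}, 15(2), 2006.
\bibitem{DEFI} E.~Demaine, D.~Emanuel, A.~Fiat, and N.~Immorlica. Correlation clustering in general weighted graphs. \emph{Theor.\ Comput.\ Sci.}, 361, 2006.
\bibitem{GS} D.~Garc\'ia-Soriano and A.~Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.
\bibitem{GVW} D.~F. Gleich, N.~Veldt, and A.~Wirth. Correlation clustering generalized. \emph{ISAAC}, 2018.
\bibitem{JKMM} J.~Jafarov, S.~Kalhan, K.~Makarychev, and Y.~Makarychev. Correlation clustering with asymmetric classification errors. \emph{ICML}, 2020.
\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J.~ACM}, 49(5), 2002.
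\bibitem{KL} T.~C. Kwok and L.~C. Lau. Finding small sparse cuts by random walk. \emph{APPROX-RANDOM}, 2012.
\bibitem{NG} M.~E.~J. Newman and M.~Girvan. Finding and evaluating community structure in networks. \emph{Phys.\ Rev.~E}, 69, 2004.
\bibitem{OAI-SC} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, github.com/openai/math, 2026.
\bibitem{OAI-UG} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
\bibitem{OT} S.~Oveis Gharan and L.~Trevisan. Approximating the expansion profile and almost optimal local graph clustering. \emph{FOCS}, 2012.
\bibitem{RS} P.~Raghavendra and D.~Steurer. Graph expansion and the unique games conjecture. \emph{STOC}, 2010.
\bibitem{RST} P.~Raghavendra, D.~Steurer, and M.~Tulsiani. Reductions between expansion problems. \emph{CCC}, 2012.
\bibitem{VGW} N.~Veldt, D.~F. Gleich, and A.~Wirth. Unifying sparsest cut, cluster deletion, and modularity clustering objectives with correlation clustering. arXiv:1712.05825, 2017.
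\bibitem{WAPL} Y.~Wu, P.~Austrin, T.~Pitassi, and D.~Liu. Inapproximability of treewidth, one-shot pebbling, and related layout problems. \emph{J.~Artif.\ Intell.\ Res.}, 49, 2014.
\bibitem{EVI} B.~H. Zhang, I.~Anagnostides, E.~Tewolde, R.~E. Berker, G.~Farina, V.~Conitzer, and T.~Sandholm. Expected variational inequalities. \emph{ICML}, 2025.
\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}
\end{document}
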